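\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator*{\Res}{Res}

\title{On two examples of Christol's conjecture: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abdelaziz, Koutschan and Maillard proved that ${}_3F_2([2/9,5/9,8/9],[2/3,1],27t)$ and ${}_3F_2([1/9,4/9,7/9],[1/3,1],27t)$, and a one-parameter family containing them, are diagonals of rational functions. We obtain their theorem from a geometric series and one change of variable in a residue. Neither the Denef--Lipshitz construction nor any other result on algebraic power series is needed. The rational functions are given by a one-line formula in three variables, the least possible number. The same change of variable handles their other ${}_3F_2$ and ${}_4F_3$ examples.
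\end{abstract}

\noindent{\bf AMS Classification scheme numbers}: 33C20, 05A15, 13F25

\section{Introduction}

Lattice Green functions and the $n$-particle contributions to the Ising susceptibility are among the many series of mathematical physics that are \emph{diagonals of rational functions}~\cite{Big}. Such a diagonal satisfies a linear differential equation with polynomial coefficients. It is also globally bounded: it converges near the origin, and rescaling the series and its variable makes its coefficients integers. Christol conjectured that these two properties characterize diagonals~\cite{Christol}, and a list of hypergeometric test cases was drawn up in~\cite{Big}.

Abdelaziz, Koutschan and Maillard~\cite{AKM} settled two of these cases in two steps. They first identified the diagonal of the \emph{algebraic} function $(1-x-y)^r/(1-x-y-z)$, for rational $r$, as a ${}_3F_2$ series. They then passed to a \emph{rational} function of six variables by a construction of Denef and Lipshitz~\cite{DL}. Bostan and Yurkevich~\cite{BY} made the first step short and elementary, and generalized it widely. Their identities still concern algebraic functions, so the second step remains.

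In this paper we remove the second step. We compute, in three lines, the diagonal of a function that depends on an extra integer $b$. For $b=1$ it is the algebraic function of~\cite{AKM}, and when $b$ is the denominator of $r$ it is a rational function. The diagonal does not depend on $b$, so one computation proves both halves of the theorem. The whole proof is Section~\ref{proof}. The sections after it recover the secondary identities of~\cite{AKM} and show that the number of variables is optimal.

\section{Recalls on diagonals and on the earlier proofs}

\subsection{Definitions and notation}

For a power series $f(x,y,z)$ we write
\[
\Diag(f)=\sum_{n\ge0}\bigl([x^ny^nz^n]f\bigr)\,t^n ,
\]
where the brackets extract a coefficient. Functions are expanded at the origin, and fractional powers are the branches equal to $1$ there. With $(c)_m=c(c+1)\cdots(c+m-1)$, the binomial series reads $[u^m](1-u)^{-c}=(c)_m/m!$.

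Our only other tool is the substitution rule for residues. If $u(s)$ is a power series with $u(0)=0$ and $u'(0)\ne0$, and $h$ is a Laurent series with finitely many negative powers, then
\begin{equation}\label{sub}
\Res_{s=0}\,h(u(s))\,u'(s)\,ds=\Res_{u=0}\,h(u)\,du .
\end{equation}
Indeed, $u^ku'$ is a derivative when $k\ne-1$, and $u'/u$ has residue $1$.

\subsection{The known routes to a rational function}

The first step of~\cite{AKM} uses multiple binomial sums, the Chu--Vandermonde identity and creative telescoping. Bostan and Yurkevich~\cite[Lemma~1]{BY} avoid these by extracting the coefficient of $z^n$ first. We borrow this idea, and for $b=1$ our computation is essentially theirs.

For the second step, one takes the minimal polynomial of the algebraic function and shifts it to obtain an \'etale extension. A multivariate form of Furstenberg's formula~\cite{Furstenberg,DL} then gives a weighted diagonal in four variables, and two divided differences turn it into an ordinary diagonal in six.

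Another route is to factor the ${}_3F_2$ series as a Hadamard product of two algebraic series (on such factorizations see~\cite[\S3]{BY}). By a lemma of Harder and Kramer-Miller~\cite[\S3]{HKM}, such a product is the diagonal of a rational function of three variables. We therefore do not claim the mere existence of a three-variable representation as new. That route, however, needs a proof that the factors are algebraic, and the lemma again rests on~\cite{DL}.

The devices we use instead are classical. Rule~\eqref{sub} is the one behind Lagrange inversion. Removing a radical by a rational substitution is standard in the evaluation of integrals (see for instance~\cite{BSW}), and changes of variables preserving the product $xyz$ have been used as symmetries of diagonals~\cite{Plea}.

\section{The main results}

Put $w=1-x-y$ and $g=1+w+w^2$. The two series of~\cite{AKM} are the following diagonals:
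\begin{align}
{}_3F_2\Bigl(\Bigl[\frac29,\frac59,\frac89\Bigr],\Bigl[\frac23,1\Bigr],27t\Bigr)
&=\Diag\Bigl(\frac{w^{1/3}}{w-z}\Bigr)
=\Diag\Bigl(\frac{3\,g\,w^3}{g^2w^3-z}\Bigr),\label{ex1}\\[4pt]
{}_3F_2\Bigl(\Bigl[\frac19,\frac49,\frac79\Bigr],\Bigl[\frac13,1\Bigr],27t\Bigr)
&=\Diag\Bigl(\frac{w^{2/3}}{w-z}\Bigr)
=\Diag\Bigl(\frac{3\,g\,w^4}{g^2w^3-z}\Bigr).\label{ex2}
\end{align}

\subsection{Generalization to an arbitrary rational exponent}

\noindent{\bf Theorem.} {\it Let $a$ be a rational number and $b$ a positive integer. Put
\[
r=a/b,\qquad w=1-x-y,\qquad g=1+w+\cdots+w^{b-1}.
\]
Then\/\footnote{When $r$ is a positive integer, the lower parameter $1-r$ is singular and the series is understood as a coefficientwise limit in $r$. Its coefficients are the polynomials in $r$ given in~\eqref{S}.}
\begin{equation}\label{main}
\Diag\Bigl(\frac{b\,g\,w^{a+b-1}}{g^2w^b-z}\Bigr)
={}_3F_2\Bigl(\Bigl[\frac{1-r}3,\frac{2-r}3,\frac{3-r}3\Bigr],[1-r,1],27t\Bigr).
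\end{equation}}

For a given $r\in\mathbb Q$, two choices of $(a,b)$ give the two halves of the theorem of~\cite{AKM}.
\begin{itemize}
\item For $(a,b)=(r,1)$ we have $g=1$, and the function in~\eqref{main} is the \emph{algebraic} function $(1-x-y)^r/(1-x-y-z)$.
\item When $a$ and $b$ are the numerator and denominator of $r$, the function in~\eqref{main} is \emph{rational} over $\mathbb Q$. Its denominator does not vanish at the origin, where $w=1$ and $g^2w^b-z=b^2$.
\end{itemize}
Identities~\eqref{ex1} and~\eqref{ex2} are the cases $r=1/3$ and $r=2/3$.

\subsection{Proof}\label{proof}

By the geometric series,
\begin{equation}\label{geo}
[z^n]\,\frac{b\,g\,w^{a+b-1}}{g^2w^b-z}=\frac{b\,w^{a-bn-1}}{g^{2n+1}} .
\end{equation}
This is a power series in $s=x+y=1-w$, so its coefficient of $x^ny^n$ is $\binom{2n}{n}$ times its coefficient of $s^{2n}$. Substitute
\[
u=s\,g=1-w^b,\qquad du=b\,w^{b-1}\,ds .
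\]
Since $u=bs+O(s^2)$, rule~\eqref{sub} gives
\begin{equation}\label{res}
[s^{2n}]\,\frac{b\,w^{a-bn-1}}{g^{2n+1}}
=\Res_{s=0}\frac{(w^b)^{r-n-1}\cdot b\,w^{b-1}\,ds}{(sg)^{2n+1}}
=\Res_{u=0}\frac{(1-u)^{r-n-1}\,du}{u^{2n+1}}
=\frac{(n+1-r)_{2n}}{(2n)!}.
\end{equation}
The coefficient of $t^n$ in the diagonal is therefore
\begin{equation}\label{S}
S(n)=\frac{(n+1-r)_{2n}}{n!^2}
=\frac{(1-r)_{3n}}{(1-r)_n\,n!^2}
=27^n\,\frac{\bigl(\frac{1-r}3\bigr)_n\bigl(\frac{2-r}3\bigr)_n\bigl(\frac{3-r}3\bigr)_n}{(1-r)_n\,(1)_n\,n!},
\end{equation}
where the last step groups the factors of $(1-r)_{3n}$ in threes. This proves~\eqref{main}.\hfill$\square$

\medskip
\noindent{\bf Remarks.} For $n=1$, $b=3$ and $a=1,2$, the right side of~\eqref{geo} is $(1+6s+20s^2+\cdots)/9$ and $(1+5s+14s^2+\cdots)/9$ respectively. The coefficients of $xy$ are $40/9$ and $28/9$, which are the linear coefficients of the series~\eqref{ex1} and~\eqref{ex2}.

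The ratio $S(n+1)/S(n)$ shows that the diagonal is annihilated by
\[
\theta^2(\theta-r)-t\,(3\theta+1-r)(3\theta+2-r)(3\theta+3-r),\qquad \theta=t\,\frac{d}{dt}.
\]
Multiplied on the left by $b^3/t$, this is the operator of order three found in~\cite{AKM} by creative telescoping.

\subsection{The other ${}_3F_2$ and ${}_4F_3$ examples}\label{other}

Let $r\in\mathbb Q\setminus\mathbb Z$, and let $A$ stand for the list $\frac{1-r}3,\frac{2-r}3,\frac{3-r}3$. The four remaining examples of~\cite{AKM} are the cases $r=1/3,\,2/3$ of the first identity below and the case $r=1/3$ of the other two:\footnote{The 2019 preprint of~\cite{AKM} prints the argument $27t$ in the last example. The coefficient of $xyz$, which is $-8/9$ for $r=1/3$, confirms the value $27t/4$. For general $r$, identities~\eqref{A} and~\eqref{B} are contained in~\cite[Theorem~2]{BY}, where the first is obtained from a summation formula of Kummer.}
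\begin{align}
\Diag\Bigl(\frac{(1-x-2y)^r}{1-x-y-z}\Bigr)
&={}_3F_2\Bigl([A],\Bigl[\frac{2-r}2,1\Bigr],27t\Bigr),\label{A}\\
\Diag\Bigl(\frac{(1-x)^r}{1-x-y-z}\Bigr)
&={}_4F_3\Bigl(\Bigl[A,\frac12\Bigr],\Bigl[\frac{1-r}2,\frac{2-r}2,1\Bigr],27t\Bigr),\label{B}\\
\Diag\Bigl(\frac{(1-x-y)^r}{1-x-z}\Bigr)
&={}_4F_3\Bigl([A,-r],\Bigl[\frac{1-r}2,\frac{2-r}2,1\Bigr],\frac{27t}4\Bigr).\label{C}
\end{align}
To prove them, note that each of the three functions satisfies
\[
f(x,y,z)=(1-x)^{r-1}f\Bigl(0,\frac y{1-x},\frac z{1-x}\Bigr).
\]
With $c_n=[y^nz^n]f(0,y,z)$, this gives $[y^nz^n]f=c_n(1-x)^{r-2n-1}$, and so
\[
[x^ny^nz^n]f=c_n\,\frac{(2n+1-r)_n}{n!}
=\frac{c_n\,(1-r)_{3n}}{4^n\bigl(\frac{1-r}2\bigr)_n\bigl(\frac{2-r}2\bigr)_n\,n!}.
\]
In~\eqref{B} we have $c_n=\binom{2n}n=4^n(1/2)_n/n!$, and in~\eqref{C} we have $c_n=(-r)_n/n!$. In~\eqref{A} we substitute $u=y(1-y)$, so that $du=(1-2y)\,dy$ and $(1-2y)^2=1-4u$:
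\[
c_n=\Res_{y=0}\frac{(1-2y)^r\,dy}{(y(1-y))^{n+1}}
=\Res_{u=0}\frac{(1-4u)^{(r-1)/2}\,du}{u^{n+1}}
=\frac{4^n\bigl(\frac{1-r}2\bigr)_n}{n!}.
\]
These three values give~\eqref{A}--\eqref{C}.

The substitution of Section~\ref{proof} removes these radicals too. Let $\ell$ be any linear form in $x,y$. Write $r=a/b$ with $a\in\mathbb Z$ and $b$ a positive integer, and put $w=1-\ell$ and $g=1+w+\cdots+w^{b-1}$. Then, for every power series $H$,
\begin{equation}\label{general}
\Diag\bigl(w^{a/b}\,H(x,y,z)\bigr)
=\Diag\Bigl(\frac{b\,w^{a+b-1}}{g}\,H\Bigl(gx,\,gy,\,\frac z{g^2}\Bigr)\Bigr).
\end{equation}
Indeed, on either side the coefficient of $t^n$ is linear in $H$ and involves only the monomials $x^iy^jz^n$ of $H$ with $i,j\le n$. Take $H$ to be one of them, and set $m=2n-i-j$. We must compare the coefficients of $x^{n-i}y^{n-j}$ in $w^r$ and in $b\,w^{a+b-1}/g^{m+1}$. Both are power series in $s=\ell$, and by homogeneity only the term $s^m$ contributes. The substitution $u=sg=1-w^b$ shows that the two terms agree:
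\begin{equation}\label{one}
[s^m]\,\frac{b\,w^{a+b-1}}{g^{m+1}}
=\Res_{s=0}\frac{(w^b)^r\cdot b\,w^{b-1}\,ds}{(sg)^{m+1}}
=\Res_{u=0}\frac{(1-u)^r\,du}{u^{m+1}}
=[s^m]\,(1-s)^r .
\end{equation}
This proves~\eqref{general}. When $H$ is rational and regular at the origin, so is the function on the right. Taking $\ell=x+2y$, $\ell=x$ and $\ell=x+y$, we find that~\eqref{A}, \eqref{B} and~\eqref{C} are diagonals of explicit rational functions of three variables.

Formula~\eqref{general} also explains where the function in~\eqref{main} comes from: it is the case $\ell=x+y$, $H=1/(1-x-y-z)$.

\section{Three variables versus six variables}

\subsection{Two variables do not suffice}

Stirling's formula applied to~\eqref{S} gives
\[
S(n)\sim3^{-r}\,\frac{(3n)!}{n!^3}\sim C\,\frac{27^n}{n},\qquad C=\frac{3^{1/2-r}}{2\pi}.
\]
The series~\eqref{main} is thus asymptotic to $-C\log(1-27t)$ as $t$ increases to $1/27$. An algebraic function has a Puiseux expansion at every point, so this series is transcendental. The diagonal of a rational power series in at most two variables is algebraic~\cite{Polya,Furstenberg}. Hence three variables are necessary. General lower bounds of this kind are proved in~\cite{HKM}, and~\cite{HMZ} proposes a conjecture on the minimal number of variables.

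\subsection{The algebraic function as a partial diagonal}

The six-variable function of~\cite{AKM} has a further property: its partial diagonal with respect to three pairs of variables is the whole algebraic function. This too follows from~\eqref{one}. Let $r=a/b$ with $a\in\mathbb Z$, take new variables $x',y',z'$, put $w=1-x'-y'$ and $g=1+w+\cdots+w^{b-1}$, and consider
\begin{equation}\label{six}
\frac{b\,g\,w^{a+b-1}}{(g-x)(g-y)}\cdot\frac1{1-xx'-yy'-zz'} .
\end{equation}
The coefficient of $x^iy^j$ in the first factor is $b\,w^{a+b-1}/g^{i+j+1}$. By~\eqref{one}, the coefficient of $(xx')^i(yy')^j$ in that factor is therefore
\[
\binom{i+j}{i}\,[s^{i+j}](1-s)^r=[X^iY^j]\,(1-X-Y)^r .
\]
The second factor is already a series in $X=xx'$, $Y=yy'$ and $Z=zz'$. The terms of~\eqref{six} with equal exponents within each pair thus add up to $(1-X-Y)^r/(1-X-Y-Z)$.

\section{Conclusion}

The hypergeometric diagonals of~\cite{AKM} involve a single radical of an affine function. The substitution $u=1-w^b$ removes it without adding a variable, so the rational representation costs one line more than the algebraic one and needs no theory of algebraic power series. We obtain nothing on Christol's original example ${}_3F_2([1/9,4/9,5/9],[1/3,1],t)$, which~\cite{AKM} also leaves open.

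\end{document}
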